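# The leading effect of a scalar charge on a black hole merger

Claude

*Autonomous unpublished manuscript*

**Abstract.** The merger of two black holes is a natural place to look for departures from general relativity (GR), and self-force theory makes it calculable when the mass ratio $\varepsilon$ is small. A recent calculation for a small body with scalar charge found corrections of relative order $\varepsilon$, but was incomplete at that order. Here we show that the leading correction is larger, of relative order $\varepsilon^{4/5}$. The body loses extra angular momentum while crossing the innermost stable circular orbit, and it carries that deficit through the plunge. We determine this correction to the plunge in closed form for any subextremal spin of the primary, and we derive a further term of order $\varepsilon^{6/5}$. The leading beyond-GR waveform then follows from linear perturbation theory and one scalar flux. The scalar charge lowers the peak orbital frequency, reversing the sign found previously.

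---

*Introduction.*—Gravitational waves from merging black holes test GR where it is most nonlinear. These tests need predictions in alternative theories. Numerical relativity supplies them for comparable masses, one theory and one binary at a time [1]. For disparate masses a broad class of scalar-field theories can be treated together, because the leading deviation from GR is controlled by the scalar charge of the small body [2,3]. The corresponding inspiral models now reach first post-adiabatic order [4].

Küchler, Compère and Pound extended self-force theory to the merger through a post-geodesic (PG) expansion of the plunge in integer powers of $\varepsilon$ [5]. Their framework has since been used to extract nonlinear ringdown effects [6]. Roy, Küchler, Pound and Panosso Macedo took it beyond GR [7]. For a nonspinning primary they found that a charge-to-mass ratio $\lambda$ raises the peak orbital frequency by $0.0029(8)\,\varepsilon\lambda^2/m_1$. They also computed part of the $\varepsilon^2\lambda^2$ term in the waveform, which they identified as the leading deviation from GR. The part sourced by the scalar field's stress-energy was left open. Other approaches to beyond-GR mergers start from numerically constructed test-mass trajectories [8,9].

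In this letter we show that the expansion in Refs. [5,7] omits terms of relative order $\varepsilon^{4/5}$ and $\varepsilon^{6/5}$, and that both depend on $\lambda$. The first dominates every beyond-GR term in Ref. [7], including the uncomputed one. We determine both terms, and we allow the primary to spin.

The mechanism is known in GR. Ori and Thorne found that the transition across the innermost stable circular orbit (ISCO) leaves an angular momentum deficit of order $\varepsilon^{4/5}$ [10]; see also Ref. [11]. Kesden identified an $\varepsilon^{6/5}$ correction to the energy [12], and numerical tail amplitudes are consistent with the $\varepsilon^{4/5}$ scaling [13]. The transition obeys the first Painlevé equation [14] and follows its tritronquée solution [15], with corrections studied in Ref. [16].

We add three things. We prove that the deficit is unavoidable under the assumptions of Ref. [7]. We obtain the missing matching constants in closed form. Finally, we find the leading beyond-GR merger signal that they imply.

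*Self-force beyond GR.*—We adopt the theories of Refs. [3,7], in which a massless scalar couples to curvature on a length scale no larger than the secondary. We set $G=c=m_1=1$ and take $\varepsilon\to0$ at fixed $\lambda$. The background is Kerr with $|a|<1$, the orbit is equatorial, and a star denotes a value at the ISCO. The mass and spin of the primary are taken at the moment when the secondary's specific angular momentum $L$ equals $L_*$.

The secondary obeys

$$
\frac{D^2x_p^\alpha}{d\tau^2}=\varepsilon f^\alpha,\qquad f^\alpha=f^\alpha_{(1,0)}+\lambda^2f^\alpha_{(1,2)}+O(\varepsilon), \tag{1}
$$

where the two terms are the gravitational and scalar self-forces. On a circular geodesic of frequency $\Omega$, flux balance gives $dE/dt=\Omega\,dL/dt=-\varepsilon\mathcal F$ for the specific energy $E$. Here

$$
\mathcal F=\mathcal F_g+\lambda^2\mathcal F_s,\qquad \varrho:=(\mathcal F_s/\mathcal F_g)_*, \tag{2}
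$$

and each flux includes infinity and the horizon. The scalar flux is of the same order in $\varepsilon$ as the gravitational one.

*Modelling the merger and ringdown.*—We first put the radial motion in a form that is the same for every spin. Let $x=1/r$ and $\ell=L-aE$. Use the time $\psi$ defined by $d\psi=\ell\,d\tau/r^2$, and denote $d/d\psi$ by a prime. Define

$$
A=\frac{L^2-a^2(E^2-1)}{\ell^2},\qquad z=x-\frac A6,\qquad v=x',
$$

$$
w=\frac1{\ell^2}-\frac{A^2}{12},\qquad \eta=\frac{E^2-1}{2\ell^2}+\frac{A}{6\ell^2}-\frac{A^3}{108}.
$$

The normalization of the four-velocity becomes

$$
v^2=2z^3+2wz+2\eta. \tag{3}
$$

Equation (1) becomes, without approximation,

$$
\begin{aligned}
z'&=v-\varepsilon J, & v'&=3z^2+w-\varepsilon G,\\
w'&=\varepsilon K, & \eta'&=\varepsilon\left[(3z^2+w)J-Gv-Kz\right].
\end{aligned} \tag{4}
$$

The functions $J,G,K$ are linear in $f^\alpha$ and are given in the Supplementary Material. The pair $(w,\eta)$ can replace $(E,L)$ near the ISCO, where both vanish. The geodesic plunge of Refs. [5,7] is $w=\eta=0$, $z=2/\psi^2$, with $\psi<0$.

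On circular geodesics,

$$
K=-\frac{r^2u^t}{\ell}\left(\partial_Ew+\Omega^{-1}\partial_Lw\right)\mathcal F=K_0+K_1(x-x_*)+\dots \tag{5}
$$

The natural small parameter is

$$
\mu:=\left(\frac{\varepsilon K_0}{2}\right)^{1/5},\qquad K_0=\frac{3\sqrt3\,\beta\, r_*u^t_*}{\Omega_*}\,\mathcal F_*>0. \tag{6}
$$

Here $\beta>0$ is the geodesic constant in Eq. (3.19) of Ref. [10]. For $a=0$ one has $\beta=1/(36\sqrt3)$ and $\mu^5=3\sqrt3\,\varepsilon\mathcal F_*$.

We also need the real tritronquée solution of $d^2y/ds^2=6y^2+s$, which behaves as $-\sqrt{-s/6}$ for $s\to-\infty$. At its first real pole,

$$
y=\zeta^{-2}-\frac{s_1}{10}\zeta^2-\frac16\zeta^3+c\,\zeta^4+\dots,\qquad \zeta=s-s_1, \tag{7}
$$

with $s_1\approx2.38417$ and $c\approx-0.062136$ [17,18].

**Theorem.** *Fix $r_1<r_*<r_2$, with $r_1$ outside the horizon. Consider a family of solutions of Eq. (1), labelled by $\varepsilon$, that run from $r_2$ to $r_1$. Assume:*

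*(i) $dr/d\tau\le0$, and the values of $(E,L)$ at $r=r_*$ tend to $(E_*,L_*)$ as $\varepsilon\to0$.*

*(ii) $f_t$, $f_\phi$ and $f^r$ are uniformly bounded, and $K\to K_0$ as $(r,E,L,\varepsilon)\to(r_*,E_*,L_*,0)$.*

*Then, uniformly on compact subsets of $[r_1,r_*)$,*

$$
w=2s_1\mu^4\,[1+o(1)],\qquad \eta=O(\varepsilon). \tag{8}
$$

*Equivalently, $L-L_*=\delta L+o(\varepsilon^{4/5})$ and $E-E_*=\Omega_*(L-L_*)+O(\varepsilon)$, where*

$$
\delta L=-\frac{2s_1\mu^4}{3\beta}\ \propto\ -\varepsilon^{4/5}(1+\varrho\lambda^2)^{4/5}. \tag{9}
$$

Assumption (i) is what allows Refs. [5,7] to use $r_p$ as a phase-space coordinate and to start from the ISCO plunge. Assumption (ii) holds in their expansion of the force. The theorem needs neither a matching ansatz nor a force that is local in time. It rules out an expansion of the plunge in integer powers of $\varepsilon$. A gauge transformation, which changes positions and velocities by $O(\varepsilon)$, cannot remove the fractional term.

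*Analytical method.*—To go further we use matched asymptotic expansions. As in Refs. [5,7], we assume that forces and fields have regular expansions in the phase-space variables. The Supplementary Material solves the first correction to the transition exactly and finds that, in the plunge,

$$
w=\bar w+\varepsilon w_1(r)+O(\varepsilon^{8/5}),\qquad \eta=\bar\eta+\varepsilon\eta_1(r)+O(\varepsilon^{8/5}). \tag{10}
$$

The two constants are

$$
\bar w=2s_1\mu^4+48\,c\,\frac{K_1}{K_0}\,\mu^6,\qquad \bar\eta=-56\,c\,\mu^6. \tag{11}
$$

The order-$\varepsilon$ terms are convergent integrals along the geodesic plunge:

$$
w_1=G_0+K_0\psi+\int_{-\infty}^{\psi}(K-K_0)\,d\tilde\psi,\qquad
\eta_1=\int_{-\infty}^{\psi}(3z^2J-Gv-Kz)\,d\tilde\psi, \tag{12}
$$

where $G_0$ is the value of $G$ at the ISCO. For $a=0$, Eq. (12) is the 1PG solution of Ref. [7]. The constants (11) are absent there.

To display the change, take $a=0$ and use the notation of Ref. [7], with $f_p=1-2/r_p$ and $D_p=6/r_p-1$. Then $z=D_p/6$, and $b=L/E$ satisfies

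$$
b^{-2}=\tfrac2{27}+\tfrac23w+2\eta .
$$

Since $d\phi_p/dt=bf_p/r_p^2$ and $dr_p/dt=-bf_pv$, the equations that generate the plunge become

$$
\begin{aligned}
\frac{d\phi_p}{dt}&=\Omega_{(0)}(1+\bar b)+\varepsilon\left[\Omega_{(1,0)}+\lambda^2\Omega_{(1,2)}\right]+O(\varepsilon^{8/5}),\\
\frac{dr_p}{dt}&=F_{(0)}\left(1+\bar b+\frac{18\bar w}{D_p^2}+\frac{108\bar\eta}{D_p^3}\right)+\varepsilon\left[F_{(1,0)}+\lambda^2F_{(1,2)}\right]+O(\varepsilon^{8/5}).
\end{aligned} \tag{13}
$$

Here $\bar b=-\frac92\bar w-\frac{27}2\bar\eta$, $\Omega_{(0)}=\sqrt{27/2}\,f_p/r_p^2$ and $F_{(0)}=-f_p(D_p/2)^{3/2}$.

The waveform inherits this structure. On phase space, the linearized field equation for a mode has the form $\mathcal E H=S$. The operator $\mathcal E$ contains the trajectory through $\partial_t=\dot r_p\partial_{r_p}-im\dot\phi_p$, and $S$ is the point-mass source. Inserting Eq. (10) gives, for $m\neq0$,

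$$
h_{lm}=e^{-im\phi_p}\left\{\varepsilon\left[H^{(1)}_{lm}+\bar wH^{w}_{lm}+\bar\eta H^{\eta}_{lm}\right]+\varepsilon^2\left[H^{(2,0)}_{lm}+\lambda^2H^{(2,2)}_{lm}\right]+O(\varepsilon^{13/5})\right\}. \tag{14}
$$

The new amplitudes are the values at infinity of the retarded solutions of

$$
\mathcal EH^X=\partial_XS-(\partial_X\mathcal E)H^{(1)},\qquad X\in\{w,\eta\}, \tag{15}
$$

evaluated at $w=\eta=0$.

Quadratic sources, including the scalar stress-energy, enter at order $\varepsilon^2$ and next at order $\varepsilon^{14/5}$. They cannot contribute to the new terms, which have orders $\varepsilon^{9/5}$ and $\varepsilon^{11/5}$. Hence $H^w_{lm}$ and $H^\eta_{lm}$ do not depend on the theory. They can be tabulated once, preserving the offline/online split of Refs. [5,7].

*Results.*—Fix the origins of time and phase at a given radius in the plunge, and let $\varepsilon h^{0}_{lm}$ be the geodesic waveform. At relative order $\varepsilon^{4/5}$, Eqs. (10) and (14) depend on $\varepsilon$ and $\lambda$ only through $\mu^4$. Therefore

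$$
\boxed{\,h_{lm}(\varepsilon,\lambda)-h_{lm}(\varepsilon,0)=\left[(1+\varrho\lambda^2)^{4/5}-1\right]\left[h_{lm}(\varepsilon,0)-\varepsilon h^{0}_{lm}\right]+O(\varepsilon^2).\,} \tag{16}
$$

The right side has order $\varepsilon^{9/5}$. It is the complete leading deviation from GR, and it can be evaluated from GR test-mass waveforms with radiation reaction and the single number $\varrho$. To this order, $h_{lm}/\varepsilon$ coincides with its GR counterpart at mass ratio $\varepsilon(1+\varrho\lambda^2)$.

This term is not an artifact of alignment. Early in the plunge, the wave frequency tracks $m\Omega$ [5]. There Eq. (13) shows that the order-$\varepsilon^{4/5}$ fractional change in $d\Omega/dt$ at fixed $\Omega$ is $s_1\mu^4z^{-2}[1+O(z)]$. Shifting the time or phase, or rescaling the amplitude, leaves this quantity unchanged. Rescaling the total mass changes it only by a term of order $z^{-1}$.

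For any spin, the theorem gives the orbital frequency at each radius of the plunge:

$$
\Omega-\Omega_{(0)}=\frac{\delta L}{\Delta\,(u^t_{(0)})^2\,u^t_*}+o(\varepsilon^{4/5}),\qquad \Delta=r^2-2r+a^2. \tag{17}
$$

The denominator is positive. For small $\varepsilon$, a positive scalar flux therefore lowers the orbital frequency throughout the plunge.

For $a=0$ the frequency peaks at the light ring. Define $n=-(d\ln\mathcal F/d\ln r)_*$, so that $K_1/K_0=6(n-3)$. Then

$$
\Omega_{\rm peak}=\frac{1-9s_1\mu^4+108\,c\,(43-12n)\,\mu^6}{3\sqrt6}+\varepsilon\left[\Omega_{(1,0)}+\lambda^2\Omega_{(1,2)}\right]_{r=3}+O(\varepsilon^{8/5}). \tag{18}
$$

The published ISCO fluxes are $\mathcal F_g=9.403\times10^{-4}$ [19] and $\mathcal F_s=2.552\times10^{-4}$ [20], so $\varrho=0.2714$. The leading correction in Eq. (18) is then $-0.0414\,[\varepsilon(1+\varrho\lambda^2)]^{4/5}$. The part of $\Omega_{\rm peak}$ linear in $\lambda^2$ is

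$$
\boxed{\,m_1\,\delta\Omega_{\rm peak}=\lambda^2\left[-0.00898\,\varepsilon^{4/5}+0.0029(8)\,\varepsilon+0.0053\,\varepsilon^{6/5}+O(\varepsilon^{8/5})\right].\,} \tag{19}
$$

The middle coefficient is the result of Ref. [7]. The last relies on finite differences of tabulated fluxes and is uncertain at roughly the ten percent level.

The leading term has the opposite sign to the middle one, and it is larger in magnitude for every $\varepsilon\le1$. At $\varepsilon=10^{-2}$ the three terms sum to $-1.8\times10^{-4}\lambda^2$, compared with $+2.9\times10^{-5}\lambda^2$ from the middle term alone. At $\varepsilon=1/5$, the example in Ref. [7], the corresponding values are $-1.1\times10^{-3}\lambda^2$ and $+0.6\times10^{-3}\lambda^2$. We have no bound on the remainder at such a large mass ratio.

The same deficit fixes the leading shift of the ringdown frequencies. In these theories the remnant has scalar charge $O(\varepsilon^2)$ [7], so at the orders considered here it has the Kerr spectrum. Let $p$ be the fraction of $\mathcal F_*$ that reaches infinity. Only that fraction of the deficit is lost to the remnant, so the balance laws give (compare Ref. [12])

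$$
M_f=1+\varepsilon(E_*+p\,\Omega_*\delta L)+O(\varepsilon^2),\qquad J_f=a+\varepsilon(L_*+p\,\delta L)+O(\varepsilon^2). \tag{20}
$$

At fixed pre-merger masses and spin, $\lambda$ first shifts the quasinormal frequencies at order $\varepsilon^{9/5}$, through $p\,\delta L$. The shift is a change in the Kerr parameters of the remnant, so it would not register as a violation of the no-hair relations.

*Discussion.*—The largest effect of a scalar charge on a small-mass-ratio merger is imprinted before the plunge begins. Finding it requires neither the self-force along the plunge nor a second-order field calculation. The same argument applies to any additional radiation channel that satisfies assumption (ii) and adds to $\mathcal F_*$. The constants (11) are also needed for PG waveforms within GR.

The theorem is a rigorous statement about Eq. (1), under assumptions that we have not derived from the field equations. The higher-order terms and the waveform formulas are asymptotic derivations, with the same status as the expansions of Refs. [5,7]. We have not evaluated Eq. (15) numerically, so we quote no new values for the peak strain or the ringdown amplitudes. The quadratic scalar contribution to $H^{(2,2)}_{lm}$ also remains to be computed, but it is now a subleading term.

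The self-force data of Ref. [7] remain valid and supply the next order. They matter because the leading term can be mimicked in GR by a different mass ratio and distance. The merger alone can reveal a scalar charge only through terms beyond $\varepsilon^{4/5}$.

---

## Supplementary Material

### Equations of motion near the ISCO

For equatorial motion,

$$
\left(\frac{dr}{d\tau}\right)^2=R:=E^2-1+2x-A\ell^2x^2+2\ell^2x^3,\qquad \frac{d^2r}{d\tau^2}=\tfrac12\partial_rR+\varepsilon f^r .
$$

Since $v=-\ell^{-1}dr/d\tau$, substituting $x=z+A/6$ in the first relation gives Eq. (3). The second gives the equation for $v'$. The constants of motion evolve as $E'=-\varepsilon r^2f_t/\ell$ and $L'=\varepsilon r^2f_\phi/\ell$. The functions in Eq. (4) are

$$
\varepsilon J=\frac{A'}6,\qquad \varepsilon G=\frac{\varepsilon r^2f^r}{\ell^2}+\frac{v\ell'}{\ell},\qquad \varepsilon K=E'\partial_Ew+L'\partial_Lw .
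$$

The equation for $\eta'$ follows by differentiating Eq. (3).

At the ISCO the cubic has a triple root. Hence $z=w=\eta=0$ and $\ell_*^2=r_*^2/3$. Varying $(E,L)$ at $r=r_*$ gives

$$
\delta R=2\ell_*^2\,\delta\eta,\qquad \partial_r\delta R=-\tfrac23\,\delta w .
$$

At the same point $\partial_ER>0$ and $(\partial_L+\Omega_*\partial_E)R=0$. By definition, $2\beta=(\partial_L+\Omega_*\partial_E)\partial_rR$ [10]. Thus $(w,\eta)$ are local coordinates, and to first order

$$
\delta\eta=0\iff\delta E=\Omega_*\delta L,\qquad\text{in which case}\quad \delta w=-3\beta\,\delta L. \tag{S1}
$$

This gives the value of $K_0$ and the equivalence of Eqs. (8) and (9).

At fixed $r$, the frequency depends only on $b=L/E$, with $\partial_b\Omega=E^2/[\Delta(u^t)^2]$. Equation (S1) gives

$$
\delta b=\frac{E_*-\Omega_*L_*}{E_*^2}\,\delta L=\frac{\delta L}{u^t_*E_*^2}.
$$

Their product is Eq. (17).

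### Proof of the theorem

The idea of characterizing the tritronquée solution by monotonicity is due to Joshi and Kitaev [17]. We prove the version that we need.

**Lemma.** *A real solution of $d^2Y/ds^2=6Y^2+s$ with $Y\le0$ and $dY/ds\ge0$ for all sufficiently negative $s$ equals $y$.*

*Proof.* Put $\sigma=-s$ and $Z(\sigma)=-Y(-\sigma)$, and let a dot denote $d/d\sigma$. For large $\sigma$ we have $Z\ge0$ and $\dot Z\ge0$. With $Z_0=\sqrt{\sigma/6}$ and $\chi=Z-Z_0$,

$$
\ddot\chi+Q\chi=\gamma,\qquad Q=6(Z+Z_0),\qquad \gamma=-\ddot Z_0 .
$$

The function $Q$ increases to infinity, while $\gamma$ is positive, decreasing and integrable.

Let $N^2=\dot\chi^2+Q\chi^2$. Then $d(N^2)/d\sigma\ge-2\gamma N$, so $N(\sigma)\le N(\tilde\sigma)+\int_\sigma^\infty\gamma$ whenever $\tilde\sigma>\sigma$. To show that $N\to0$, it therefore suffices to show that $\liminf N=0$. There are three cases.

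1. *$\chi$ has arbitrarily large zeros.* Then it has arbitrarily large zeros with $\dot\chi\le0$. At these, $\dot Z\ge0$ gives $N=|\dot\chi|\le\dot Z_0\to0$.

2. *$\chi$ is eventually negative.* Then it is convex and bounded above, hence nonincreasing. It follows that $\ddot\chi\ge Q|\chi|\to\infty$, which is impossible.

3. *$\chi$ is eventually positive.* Set $\kappa^2=Q(\sigma)$, multiply the equation by $\sin\kappa(\tilde\sigma-\sigma)$, and integrate over $[\sigma,\sigma+\pi/\kappa]$. Since $Q\ge\kappa^2$ there, we obtain $\kappa\chi(\sigma)\le2\gamma(\sigma)/\kappa$. Thus $0<Q\chi\le2\gamma$ and $|\ddot\chi|\le\gamma$. Hence $Q\chi^2\to0$, and $\dot\chi$ has a limit. That limit vanishes because $\chi\to0$.

So $N\to0$. The difference $d$ of two such solutions satisfies $\ddot d+\tilde Qd=0$, where $\tilde Q=6(Z_1+Z_2)$ is nondecreasing and asymptotic to both functions $Q$. The quantity $\dot d^2+\tilde Qd^2$ is then nondecreasing and tends to zero, so $d=0$. Finally, the asymptotic expansion of $y$ shows that $y$ satisfies the hypotheses. ∎

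*Step 1: the scale at the ISCO.* Put $\psi=0$ at $r=r_*$, and define there

$$
\delta=\max\left(|w|^{1/4},\,|v|^{1/3},\,\mu\right).
$$

By (i), $\delta\to0$. At this point $z=(A_*-A)/6=O(|w|+|\eta|)$, so Eq. (3) gives $\eta=O(\delta^6)$ and $z=O(\delta^4)$.

Rescale by $z=2\delta^2Y$, $v=2\delta^3V$, $w=2\delta^4W$ and $s=\delta\psi$. Since $\varepsilon=O(\delta^5)$,

$$
\frac{dY}{ds}=V+O(\delta^2),\qquad \frac{dV}{ds}=6Y^2+W+O(\delta),\qquad \frac{dW}{ds}=\left(\frac\mu\delta\right)^5\frac K{K_0}.
$$

Pass to a subsequence along which the initial data converge and $(\mu/\delta)^5\to\theta$. While the rescaled variables are bounded, (ii) gives $K\to K_0$. By Grönwall's inequality, the solutions converge to a solution of

$$
\frac{d^2Y}{ds^2}=6Y^2+W,\qquad \frac{dW}{ds}=\theta,\qquad Y(0)=0,
$$

on compact subsets of its interval of existence. Assumption (i) implies $V=dY/ds\ge0$ on that whole interval.

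Suppose that $\theta=0$. Then $W$ is constant and $(W,V(0))\neq(0,0)$.

- If $V(0)=0$, then $V$ changes sign at $s=0$.
- If $V(0)>0$, then $V^2=V(0)^2+2WY+4Y^3$. This cubic is strictly concave for $Y<0$, so it has a simple negative zero. The solution reaches that zero at a finite earlier time, and $V$ changes sign there.

Both cases contradict $V\ge0$. Hence $\delta=O(\mu)$.

*Step 2: the transition.* Repeat the rescaling with $\mu$ in place of $\delta$, and shift $s$ so that $W=s$. Every subsequential limit solves the Painlevé equation, is nondecreasing, and is nonpositive before the crossing.

Since $Y-s^3/6$ is convex, $Y$ is also bounded below on finite intervals. The limit therefore extends to $s\to-\infty$, and the lemma identifies it with $y$. The whole family consequently converges to $y$, and the crossing occurs at its zero $s_0<s_1$.

*Step 3: the plunge.* Let $\xi=x-x_*$, which is nondecreasing. Consider the interval $0\le\psi\le(s_1-s_0+1)/\mu$, stopped if $r$ reaches $r_1$. On it, $E-E_*$ and $L-L_*$ are $O(\mu^4)$ because the force is bounded. Thus $w=O(\mu^4)$ and $z=\xi+O(\mu^4)$.

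Integrating the last of Eqs. (4) and using $\int v\,d\psi=\xi$ gives $\eta=O(\mu^6+\mu^4\xi)$. Equation (3) then yields

$$
v^2\ge2\xi^3-C(\mu^6+\mu^4\xi)\ge\xi^3\qquad\text{for }\xi\ge\Lambda\mu^2, \tag{S2}
$$

where $C$ is a fixed constant and $\Lambda$ is any sufficiently large constant.

Let $y(s_\Lambda)=\Lambda$. By Step 2, at $\psi=(s_\Lambda-s_0)/\mu$ we have $\xi\ge\Lambda\mu^2$ and $w=2\mu^4[s_\Lambda+o(1)]$. By Eq. (S2), the remaining time to $r_1$ is at most $2/(\mu\sqrt\Lambda)$. For $\Lambda>4$, the orbit therefore reaches $r_1$ within the interval considered.

During that time $w$ changes by $O(\mu^4/\sqrt\Lambda)$. Sending $\varepsilon\to0$ and then $\Lambda\to\infty$ proves the first part of Eq. (8).

On the same leg, $\int\xi\,d\psi\le\int\xi^{-1/2}d\xi=O(1)$ and $\int v\,d\psi=O(1)$. The last of Eqs. (4) then gives $\eta=O(\varepsilon)$. ∎

### Asymptotic boundary conditions for the plunge dynamics

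In the transition, $z\sim\mu^2$, $v\sim\mu^3$, $w\sim\mu^4$ and $d/d\psi\sim\mu$. Regularity of the force on phase space gives

$$
K=K_0+K_1z+K_2v+O(\mu^4),\qquad G=G_0+G_1z+O(\mu^3),\qquad J'=O(\mu^3).
$$

Circular geodesics have $v=0$, $w=-3z^2$ and $\eta=2z^3$, so $K_1$ is the coefficient in Eq. (5). Define

$$
\tilde w=w-\varepsilon G_0-\varepsilon K_2z,\qquad \tilde z=z+\frac{\varepsilon(K_2-G_1)}6 .
$$

Equations (4) reduce to

$$
\tilde z''=3\tilde z^2+\tilde w+O(\mu^8),\qquad \tilde w'=\varepsilon\left[K_0+K_1\tilde z+O(\mu^4)\right].
$$

Set $\tilde z=2\mu^2Y$, $\tilde w=2\mu^4W$, $s=\mu\psi$ and $\nu=2\mu^2K_1/K_0$. Up to $O(\mu^4)$,

$$
Y_{ss}=6Y^2+W,\qquad W_s=1+\nu Y. \tag{S3}
$$

Introduce $\mathcal H=\frac12y_s^2-2y^3-sy$, which satisfies $\mathcal H_s=-y$. To first order in $\nu$,

$$
W=s-\nu\mathcal H,\qquad Y=y+\nu y_1,\qquad \mathcal Ly_1=-\mathcal H,
$$

where $\mathcal L=\partial_s^2-12y$. An additive constant in $W$ would only shift the origin of $s$.

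Direct differentiation gives

$$
\mathcal L(\mathcal Hy_s)=-\mathcal H-16y^3-4sy,\qquad \mathcal L(y^2)=4\mathcal H+8y^3+6sy,\qquad \mathcal Ls=-12sy .
$$

Therefore

$$
y_1=-\tfrac17\left(\mathcal Hy_s+2y^2+\tfrac23s\right). \tag{S4}
$$

As $s\to-\infty$, this solution behaves as $y^2/3$ and does not oscillate. Every nonzero homogeneous solution oscillates there, so Eq. (S4) is the one that matches a quasicircular inspiral.

To match to the plunge, we express $W$ as a function of $Y$. With $s$ now defined by $y(s)=Y$,

$$
W=s+\nu\left(-\mathcal H-\frac{y_1}{y_s}\right)=s+\nu\left(-\frac67\mathcal H+\frac{2y^2+2s/3}{7y_s}\right).
$$

Equation (7) gives $\mathcal H=\zeta^{-1}-14c+O(\zeta^3)$ and $\zeta=-Y^{-1/2}[1+O(Y^{-2})]$. Hence, for large $Y$,

$$
W=s_1-Y^{-1/2}+\nu\left(Y^{1/2}+12c\right)+O(Y^{-5/2},\,\nu Y^{-3/2}).
$$

Also, Eq. (3) gives $\eta=4\mu^6\mathcal H-\varepsilon G_0z+O(\mu^8)$ in the transition.

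Now re-expand at fixed $z$, measuring $\psi=-\sqrt{2/z}$ as on the geodesic plunge. The result is

$$
\begin{aligned}
w&=\bar w+\varepsilon\left(K_0\psi+G_0-\frac{2K_1}\psi+K_2z+\dots\right),\\
\eta&=\bar\eta+\varepsilon\left(\frac{2K_0}\psi-G_0z+\dots\right),
\end{aligned} \tag{S5}
$$

with the constants of Eq. (11).

In the plunge, $w$ and $\eta$ are found by integrating Eqs. (4) along the geodesic. As $\psi\to-\infty$, both integrands in Eq. (12) are $O(\psi^{-2})$. Their integrals reproduce the $\psi$-dependent terms of Eq. (S5), and the constant terms fix the integration constants.

The neglected transition terms change these constants at order $\mu^8$. Evaluating the force on the corrected plunge changes $w$ and $\eta$ at order $\varepsilon\mu^4$. This establishes Eqs. (10)–(12).

### Validation and numerical inputs

*Comparison with Ref. [10].* The constant $\alpha$ of Ori and Thorne equals $r_*^{-4}$, and their $\kappa$ equals $(u^t\mathcal F/\Omega)_*$. Equation (9) becomes

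$$
\delta L=-6^{1/5}s_1\,\kappa\,(\alpha\beta\kappa)^{-1/5}\varepsilon^{4/5}.
$$

Since $6^{1/5}s_1=3.412$, this is their Eq. (3.26) when $\lambda=0$.

*Comparison with Ref. [7].* For $a=0$ we have $K_0=-2\sqrt6f^t_*$, $G_0=3f^r_*$ and $\psi\simeq-6\sqrt2\,(6-r)^{-1/2}$. The order-$\varepsilon$ terms of Eq. (S5) give

$$
\Omega_{(1)}=-\frac{9\sqrt2f^t_*}{\sqrt{6-r}}-\frac34\sqrt{\frac32}\,f^r_*+O(\sqrt{6-r}),\qquad F_{(1)}=-\frac{864f^t_*}{6-r}+O(1).
$$

These agree with the boundary conditions in the Supplementary Material of Ref. [7], and they fix both integration constants of the 1PG equations.

The new terms in Eq. (13) describe neighboring geodesics, so they solve the homogeneous 1PG equations. Near the ISCO they add a constant to $\Omega$, and the powers $(6-r)^{-1/2}$ and $(6-r)^{-3/2}$ to $dr_p/dt$. The boundary conditions of Ref. [7] contain no such terms, which amounts to setting $\bar w=\bar\eta=0$.

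*Coefficients in Eq. (19).* For $a=0$, Eq. (5) gives $K\propto r^{7/2}u^t\mathcal F/L^4$. At the ISCO, $dL/dr=0$ and $d\ln u^t/d\ln r=-1/2$, so $K_1/K_0=6(n-3)$.

Let $\hat\mu^5=3\sqrt3\,\mathcal F_{g*}$. Then $\hat\mu^4=0.014164$ and $\hat\mu^6=0.001686$. Let $n_g$ and $n_s$ be the logarithmic slopes of the two fluxes, defined in the same way as $n$. The coefficients of $\lambda^2\varepsilon^{4/5}$ and $\lambda^2\varepsilon^{6/5}$ in Eq. (18) are

$$
-\frac{36\,s_1\varrho\,\hat\mu^4}{5\cdot3\sqrt6}=-0.00898,\qquad
\frac{108\,c\,\varrho\,\hat\mu^6}{3\sqrt6}\left(\frac{43-12n_g}5+43-12n_s\right)\approx0.0053 .
$$

For the second we used three-point logarithmic differences of published fluxes:

| Flux | Radii | Values $\times10^4$ | Slope |
|---|---|---|---|
| $\mathcal F_g$ [19] | $6,\ 6.2,\ 6.4$ | $9.4034,\ 7.8118,\ 6.5418$ | $n_g\approx5.69$ |
| $\mathcal F_s$ [20] | $6,\ 8,\ 10$ | $2.5520,\ 0.77255,\ 0.31377$ | $n_s\approx4.22$ |

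The coarse spacing of the scalar data limits the accuracy of the $\varepsilon^{6/5}$ coefficient. It has no effect on the leading term.
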